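\documentclass[11pt, leqno, twoside]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aloc}{\mathscr{A}^{\operatorname{loc}}}

\begin{document}

\title{\bf\Large A Short Proof of Quantitative Weighted Inequalities
for Local Matrix Muckenhoupt Weights\footnotetext{2020
{\it Mathematics Subject Classification}. Primary 42B25;
Secondary 42B20, 47A56.\endgraf
{\it Key words and phrases:} local matrix weight, maximal operator,
fractional integral, Haar square function, Calder\'on--Zygmund operator.}}
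\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
In this article, we give a short proof of the bounds of Hyt\"onen, Yang,
Yuan, and Zhang for fractional maximal operators, fractional integrals,
Haar square functions, and Calder\'on--Zygmund operators with exponential
decay under a local matrix Muckenhoupt condition. The key point is that the
expression defining the Muckenhoupt constant, when evaluated on two different
sets, satisfies a multiplicative triangle inequality. This replaces the
reducing operators, duality, doubling, and scale lifting of the original
argument. As a by-product, we obtain the sharp bound for the local
fractional maximal operator for all admissible exponents, which answers a
question of these authors.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

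By a theorem of Muckenhoupt \cite{m72}, the Hardy--Littlewood maximal
operator is bounded on $L^p(w)$, $p\in(1,\infty)$, exactly when $w\in A_p$.
The sharp dependence of its norm on the weight was found by Buckley
\cite{b93}, and Lacey et al.\ \cite{lmpt} solved the same problem for
fractional maximal operators and fractional integrals.

A \emph{matrix weight} is a locally integrable function $W$ on $\Rn$ whose
values are, almost everywhere, positive definite $m\times m$ matrices.
The space $L^p(W)$ is normed by $\|W^{1/p}\vec f\|_{L^p}$. Treil and Volberg
\cite{tv97} characterized the boundedness of the Hilbert transform on
$L^2(W)$, and Christ and Goldberg \cite{cg01,g03} developed the corresponding
maximal operator. Quantitative bounds were later proved by Isralowitz and Moen
\cite{im19} for fractional operators, and by Nazarov et al.\ \cite{nptv} and
Cruz-Uribe et al.\ \cite{cim18} for Calder\'on--Zygmund operators.

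Local weights, studied by Lemari\'e-Rieusset \cite{le94} and Rychkov
\cite{ry01}, satisfy the Muckenhoupt condition only on cubes of edge length
at most $r$, and may grow exponentially. Recently, Hyt\"onen, Yang, Yuan, and
Zhang \cite{hyyz} carried the global matrix bounds over to this setting.
Let $[W]_r$ be the local weight constant, $\frac1q=\frac1p-\frac\alpha n$,
and $\beta:=\frac{p'}q(1-\frac\alpha n)$. Their main results bound the local
fractional maximal operator, the local fractional integral, and
Calder\'on--Zygmund operators with sufficiently fast exponential decay,
respectively, by constant multiples of
\[
[W]_r^{\max\{\beta,\frac2q\}},\qquad [W]_r^{\beta+\frac1{q'}},
\qquad\text{and}\qquad [W]_r^{1+\frac1{p-1}-\frac1p}.
\]
The first bound is sharp if $q\le p'$. The difficulty is that these operators
connect points which do not lie well inside a single admissible cube.
In \cite{hyyz} it is overcome by a scale lifting theorem, proved with reducing
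operators, and by a separate estimate for exponential kernels, which rests on
scalarization, doubling, and duality.

In this article, we replace all of this by one observation. The kernel
$k(x,y):=\|W^{1/q}(x)W^{-1/q}(y)\|$ satisfies $k(x,z)\le k(x,y)k(y,z)$, and
this inequality survives the averaging in the Muckenhoupt condition. Now view
an operator as a matrix of blocks indexed by a grid of mesh $r/2$. Blocks of
touching cubes are controlled by the global theorem, and two cubes that are
$d$ steps apart cost the $d$-th power of the cost of one step. Summing the
blocks gives all three bounds. We use the same global inequalities as
\cite{hyyz}, and no result about local weights is quoted.

Let us indicate what is borrowed. The extension of a weight by reflections
is due to Rychkov \cite[Lemma 1.1]{ry01} and, for matrices, to
\cite[Theorem 3.1]{hyyz}; we include a brief proof. Passing through an
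intermediate cube is a familiar device for reducing operators (see
\cite[Proposition 6.5]{bhyy} and \cite[Theorem 3.3]{hyyz}). Our substitute
for it is the classical composition estimate for Hille--Tamarkin kernels
\cite{ht34}, applied to $k$. The bisection in Section \ref{s4} is modeled on
the arguments of Rademacher--Menshov and of Christ and Kiselev \cite{ck01}.

The article is arranged in three further sections. Section \ref{s2} contains
four elementary lemmas. In Section \ref{s3}, we deduce from them the
inequalities of \cite{hyyz}. Section \ref{s4}, which is not needed for
those inequalities, removes the restriction $q\le p'$ from the sharp maximal
bound, a problem left open in \cite[Remarks 4.4 and 5.2]{hyyz}.

Finally, we fix some notation. Cubes have edges parallel to the axes,
$\ell(Q)$ is the edge length of $Q$, and $\fint_E:=|E|^{-1}\int_E$.
We write $|x|_\infty:=\max_i|x_i|$, $p':=\frac p{p-1}$, and $\|\cdot\|$ for the
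operator norm of a matrix. Constants implied by $\lesssim$ depend on $n$, $m$,
and the exponents, but never on the weight or on $r$. After a change on a null
set, matrix weights are positive definite everywhere.

\section{Local Matrix Weights}\label{s2}

In this section, we prove the triangle inequality and the extension property,
and then set up the block decomposition. Throughout, $1<p\le q<\infty$.

\begin{definition}
For a matrix weight $W$ and measurable sets $E,F\subset\Rn$ of finite
positive measure, let $k(x,y):=\|W^{\frac1q}(x)W^{-\frac1q}(y)\|$ and
\[
\kappa(E,F):=\left\{\fint_E\left[\fint_F k(x,y)^{p'}\,dy
\right]^{\frac q{p'}}dx\right\}^{\frac1q}\in(0,\infty].
\]
For $r\in(0,\infty)$, we say that $W\in\Aloc_{p,q}(r)$ if
\[
[W]_r:=\sup_{\ell(Q)\le r}\kappa(Q,Q)^q<\infty.
\]
The supremum over all cubes defines $[W]_{\mathscr A_{p,q}}$ and the class
$\mathscr A_{p,q}$. If $p=q$, we write $\Aloc_p(r)$ and $\mathscr A_p$.
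\end{definition}

\begin{lemma}\label{lem-triangle}
For any three such sets $E$, $F$, and $G$,
\[
\kappa(E,G)\le\kappa(E,F)\,\kappa(F,G).
\]
In particular, $\kappa(E,E)\ge1$ and hence $[W]_r\ge1$.
\end{lemma}

\begin{proof}
Let $h_F(x):=[\fint_Fk(x,y)^{p'}dy]^{1/p'}$. Since the operator norm is
submultiplicative, $k(x,z)\le\fint_Fk(x,y)k(y,z)\,dy$. By Minkowski's
inequality in $z\in G$, H\"older's inequality in $y$, and $p\le q$,
\[
h_G(x)\le\fint_Fk(x,y)h_G(y)\,dy
\le h_F(x)\left(\fint_Fh_G^p\right)^{\frac1p}\le h_F(x)\,\kappa(F,G).
\]
Now take the $L^q$ average over $x\in E$. The choice $E=F=G$ gives the last
assertion.
\end{proof}

\begin{lemma}\label{lem-fold}
If $W\in\Aloc_{p,q}(r)$ and $R$ is a cube with $\ell(R)=r$, then there is a
matrix weight $V$ with $V=W$ on $R$ and
$[V]_{\mathscr A_{p,q}}\le3^{n(1+q/p')}[W]_r$.
\end{lemma}

\begin{proof}
We may assume that $R=[0,r]^n$. Let $\pi(s):=\operatorname{dist}(s,2r\mathbb Z)$,
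$\Pi(x):=(\pi(x_1),\dots,\pi(x_n))$, and $V:=W\circ\Pi$. If $I$ is an interval
of length $\ell$, then $\pi(I)$ lies in an interval $J\subset[0,r]$ of length
$\min\{\ell,r\}$. The points of $r\mathbb Z$ cut $I$ into at most
$\ell/r+2\le3|I|/|J|$ pieces, on each of which $\pi$ is an isometry. Taking
products, we find for every cube $P$ a cube $P'\subset R$ such that
\[
\fint_P\phi\circ\Pi\le3^n\fint_{P'}\phi\qquad\text{for all measurable }\phi\ge0.
\]
Thus $V$ is locally integrable. Applying this inequality once in $y$ and once
in $x$ gives the bound for $[V]_{\mathscr A_{p,q}}$.
\end{proof}

For a non-negative kernel $G$ on $\Rn\times\Rn$, let $\|G\|_{p\to q}$ be the
norm from $L^p$ to $L^q$ of the associated integral operator. H\"older's
inequality gives
\begin{equation}\label{eq-H}
\|G\|_{p\to q}\le H(G):=\left\{\int_{\Rn}\left[\int_{\Rn}G(x,y)^{p'}\,dy
\right]^{\frac q{p'}}dx\right\}^{\frac1q}.
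\end{equation}
In the rest of this section, $W\in\Aloc_{p,q}(2)$. For $\mu,\nu\in\mathbb Z^n$, let
\[
Q_\nu:=\nu+[0,1)^n,\qquad k_{\mu\nu}:=k\one_{Q_\mu\times Q_\nu},
\qquad\text{and}\qquad\Lambda:=2^{n(\frac1q+\frac1{p'})}[W]_2^{\frac1q}.
\]
Directly from the definitions,
\begin{equation}\label{eq-R}
H(k\one_{R\times R})\le\Lambda\qquad\text{for every cube $R$ with }\ell(R)=2.
\end{equation}

\begin{lemma}\label{lem-chain}
If $d:=|\mu-\nu|_\infty\ge1$, then
$\|k_{\mu\nu}\|_{p\to q}\le H(k_{\mu\nu})\le\Lambda^d$.
\end{lemma}

\begin{proof}
Note that $H(k_{\mu\nu})=\kappa(Q_\mu,Q_\nu)$. If $d=1$, both cubes lie in a
cube of edge length $2$, and \eqref{eq-R} applies. In general, join $\mu$ to
$\nu$ by $d$ such steps and use Lemma \ref{lem-triangle}.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $\mathscr F\subset L^p$ be stable under multiplication by each
$\one_{Q_\nu}$. Suppose that an operator $S$ and numbers $b_d\ge0$ satisfy,
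for all $\vec f\in\mathscr F$, both $|S\vec f|\le\sum_\nu|S(\one_{Q_\nu}\vec f)|$ and
\[
\big\|\one_{Q_\mu}S(\one_{Q_\nu}\vec f)\big\|_{L^q}
\le b_d\big\|\one_{Q_\nu}\vec f\big\|_{L^p}\qquad\text{whenever }|\mu-\nu|_\infty=d.
\]
Then $\|S\vec f\|_{L^q}\lesssim\sum_{d\ge0}(1+d)^{n-1}b_d\,\|\vec f\|_{L^p}$
for all $\vec f\in\mathscr F$.
\end{lemma}

\begin{proof}
We have $\|\one_{Q_\mu}S\vec f\|_{L^q}\le\sum_\nu b_{|\mu-\nu|_\infty}
\|\one_{Q_\nu}\vec f\|_{L^p}$. Take the $\ell^q$ norm in $\mu$, and use Young's
inequality on $\mathbb Z^n$ together with $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^p}$.
\end{proof}

\begin{remark}
Although we do not need it, the scale lifting theorem \cite[Theorem 3.3]{hyyz}
also follows from Lemma \ref{lem-triangle}. Let $\eta\in(0,1)$ and
$r<\ell(Q)\le(1+\eta)r$. The $2^n$ corner subcubes of $Q$ of edge length $r$
cover $Q$, and each contains the cube $F$ concentric with $Q$ of edge length
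$(1-\eta)r$. So $\kappa(Q,F)$ and $\kappa(F,Q)$ are
$\lesssim_\eta[W]_r^{1/q}$, whence $[W]_{(1+\eta)r}\lesssim_\eta[W]_r^2$.
\end{remark}

\section{Quantitative Weighted Inequalities}\label{s3}

In this section, we treat the four classes of operators in turn. In each case
we recall the global inequality and then derive the local one. Throughout,
\begin{equation}\label{eq-exp}
0\le\alpha<n,\quad 1<p<\frac n\alpha,\quad \frac1q=\frac1p-\frac\alpha n,
\quad\text{and}\quad
\beta:=\frac{p'}q\Big(1-\frac\alpha n\Big)=\frac1q\Big(1+\frac{p'}q\Big).
\end{equation}

Three conventions apply to Subsections \ref{s3-1}, \ref{s3-2}, and \ref{s3-4}.
First, the statements there are invariant under dilations, so in the proofs we
take $r=2$. Second, $d$ stands for $|\mu-\nu|_\infty$, so that
\begin{equation}\label{eq-dist}
d-1<|x-y|_\infty<d+1\qquad\text{for all }x\in Q_\mu\text{ and }y\in Q_\nu.
\end{equation}
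Third, if $d\le1$, then $V$ is the weight given by Lemma \ref{lem-fold} for a
cube of edge length $2$ containing $Q_\mu\cup Q_\nu$. Thus $V=W$ on both cubes
and $[V]_{\mathscr A_{p,q}}\lesssim[W]_2$.

\subsection{Local Fractional Maximal Operators}\label{s3-1}

Define
\[
M_{W,\alpha,r}\vec f(x):=\sup_{Q\ni x,\ \ell(Q)\le r}|Q|^{\frac\alpha n-1}
\int_Q\left|W^{\frac1q}(x)W^{-\frac1q}(y)\vec f(y)\right|dy,
\]
and let $M_{W,\alpha}$ be the same operator with no restriction on $\ell(Q)$.
The global bound is \cite[Theorem 1.3]{im19}. (The convention $n\ge2$ adopted
in \cite{im19} for Poincar\'e inequalities plays no role in the bounds for
fractional operators, which, as in \cite{hyyz}, we use for all $n$.)

\begin{theorem}\label{thm-max-global}
For any $V\in\mathscr A_{p,q}$,
$\|M_{V,\alpha}\|_{L^p\to L^q}\lesssim[V]_{\mathscr A_{p,q}}^\beta$,
and the exponent $\beta$ is sharp.
\end{theorem}

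The local counterpart is \cite[Theorem 4.2]{hyyz}.

\begin{theorem}\label{thm-max}
Let $W\in\Aloc_{p,q}(r)$. Then
\begin{equation}\label{eq-max1}
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim[W]_r^{\max\{\beta,\frac2q\}},
\end{equation}
where the exponent equals $\beta$ if $q\le p'$. Moreover, uniformly in
$\varepsilon\in(0,r]$,
\begin{equation}\label{eq-max2}
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim[W]_r^\beta
+\Big(1+\frac r\varepsilon\Big)^{\frac nq}[W]_{r+\varepsilon}^{\frac1q}.
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem-sum} to $S:=M_{W,\alpha,2}$ and $\mathscr F:=L^p$.
Let $x\in Q_\mu$. If $d\le1$, then
$S(\one_{Q_\nu}\vec f)(x)\le M_{V,\alpha}(\one_{Q_\nu}\vec f)(x)$, so
$b_d\lesssim[W]_2^\beta$ by Theorem \ref{thm-max-global}. If $d\ge3$, then
$b_d=0$ by \eqref{eq-dist}. If $d=2$, every cube meeting both $Q_\mu$ and
$Q_\nu$ has volume at least $1$, and hence
\[
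S(\one_{Q_\nu}\vec f)(x)\le\int_{\Rn}\widetilde k_{\mu\nu}(x,y)|\vec f(y)|\,dy,
\qquad\text{where }\widetilde k_{\mu\nu}:=k_{\mu\nu}\one_{\{|x-y|_\infty\le2\}}.
\]
Therefore
\begin{equation}\label{eq-max3}
\|M_{W,\alpha,2}\|_{L^p\to L^q}\lesssim[W]_2^\beta
+\sup_{|\mu-\nu|_\infty=2}\big\|\widetilde k_{\mu\nu}\big\|_{p\to q}.
\end{equation}
By Lemma \ref{lem-chain}, the supremum is at most
$\Lambda^2\lesssim[W]_2^{2/q}$, which proves \eqref{eq-max1}.

For \eqref{eq-max2}, cut $Q_\mu$ into $\lceil1/\varepsilon\rceil^n$ cubes $P$
with $\ell(P)\le\varepsilon$. Each $P$, together with the points of $Q_\nu$
within $\ell^\infty$ distance $2$ of it, lies in a cube of edge length
$2+\varepsilon\le4$. So the points $x\in P$ contribute
$\lesssim[W]_{2+\varepsilon}$ to $H(\widetilde k_{\mu\nu})^q$. Summing over $P$
and using \eqref{eq-H} and \eqref{eq-max3}, we obtain \eqref{eq-max2}.
\end{proof}

\subsection{Local Fractional Integral Operators}\label{s3-2}

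Let $\alpha>0$. For bounded $\vec g$ with compact support, define
\[
I_{\alpha,r}\vec g(x):=\int_{|x-y|_\infty\le r}\frac{\vec g(y)}{|x-y|^{n-\alpha}}\,dy,
\]
and let $I_\alpha$ be the untruncated operator. Consider the global inequality
\begin{equation}\label{eq-frac-global}
\|I_\alpha\|_{L^p(V^{p/q})\to L^q(V)}\lesssim[V]_{\mathscr A_{p,q}}^s
\qquad\text{for all }V\in\mathscr A_{p,q}.
\end{equation}
It holds with $s=s_1:=\beta+\frac1{q'}$ by \cite[Theorem 1.4]{im19}. It also
holds with the smaller exponent $s=s_0:=(1-\frac\alpha n)\max\{1,\frac{p'}q\}$,
by \cite[Theorem 2.6]{lmpt} when $m=1$ and by the recent preprint
\cite[Theorem 1.1]{yyz} for all $m$ (there $V^{1/q}$ is called the weight).

\begin{theorem}\label{thm-frac}
Let $s\ge s_0$ be an exponent for which \eqref{eq-frac-global} holds. Then,
for any $W\in\Aloc_{p,q}(r)$,
\[
\|I_{\alpha,r}\|_{L^p(W^{p/q})\to L^q(W)}\lesssim[W]_r^s.
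\]
\end{theorem}

\begin{proof}
Let $S\vec f:=W^{1/q}I_{\alpha,2}(W^{-1/q}\vec f)$. Let $\mathscr F$ consist of
those $\vec f$ for which $W^{-1/q}\vec f$ is bounded and compactly supported;
by truncation, this is a dense subspace of $L^p$. We use \eqref{eq-dist}.
If $d\le1$, the cut-off in $I_{\alpha,2}$ has no effect, so
\[
S(\one_{Q_\nu}\vec f)=V^{\frac1q}I_\alpha(V^{-\frac1q}\one_{Q_\nu}\vec f)
\quad\text{on }Q_\mu
\]
and $b_d\lesssim[W]_2^s$. If $d=2$, then $|x-y|^{\alpha-n}\le1$, so
$b_2\le\Lambda^2\lesssim[W]_2^{2/q}$ by Lemma \ref{lem-chain}. If $d\ge3$, then
$b_d=0$. Since $s\ge s_0=(\frac1q+\frac1{p'})\max\{1,\frac{p'}q\}\ge\frac2q$,
Lemma \ref{lem-sum} finishes the proof.
\end{proof}

\begin{remark}
The case $s=s_1$ is \cite[Theorem 4.7]{hyyz}, and the case $s=s_0$, $m=1$ is
\cite[Corollary 4.9]{hyyz}. Neither uses \cite{yyz}. With \cite{yyz}, one
obtains the exponent $s_0$ for all $m$.
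\end{remark}

\subsection{Local Haar Square Functions}\label{s3-3}

Let $p=q$. Denote by $\vec f_I^{(e)}$ the coefficients of $\vec f$ with respect
to the $2^n-1$ cancellative $L^2$-normalized Haar functions of a dyadic cube
$I$, and define
\[
S_W\vec f(x):=\left[\sum_{I,e}\big|W^{\frac1p}(x)\vec f_I^{(e)}\big|^2
\frac{\one_I(x)}{|I|}\right]^{\frac12}.
\]
The variant $\widetilde S_W$ has, in place of $W^{1/p}(x)$, a matrix $A_I$
such that $|A_I\vec z|$ is comparable to $(\fint_I|W^{1/p}\vec z|^p)^{1/p}$,
with constants depending only on $m$. Let $\mathcal S$ stand for $S$ or
$\widetilde S$. For $V\in\mathscr A_p$ and $\vec f\in L^p(V)$, it is known
\cite{hpv,i20,i21,dkps} that
\begin{equation}\label{eq-haar}
\|\mathcal S_V\vec f\|_{L^p}\lesssim[V]_{\mathscr A_p}^a\|\vec f\|_{L^p(V)}
\quad\text{and}\quad
\|\vec f\|_{L^p(V)}\lesssim[V]_{\mathscr A_p}^b\|\mathcal S_V\vec f\|_{L^p}.
\end{equation}
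Here, with $\gamma(p):=\max\{\frac1{p-1},\frac12+\frac1{p(p-1)}\}$, one may take
$a=\gamma(p)$ and $b=\frac{\gamma(p')}{p-1}$ for $S$, and
$a=\frac1p+\min\{\frac{1+\lceil p'\rceil}p,\gamma(p)\}$ and
$b=\frac1p+\min\{\frac{\lceil p\rceil}p,\frac{\gamma(p')}{p-1}\}$ for
$\widetilde S$. In both cases $a\ge\frac1p$.

For $j\in\mathbb Z$, let $\mathcal S_{W,j}$ be the square function restricted
to $\ell(I)\le2^{-j}$, and let $E_j$ be the operator of averaging over the
dyadic cubes of edge length $2^{-j}$. The next statement combines
\cite[Theorems 4.13 and 4.15]{hyyz}.

\begin{theorem}
Let $r:=2^{-j}$, $W\in\Aloc_p(r)$, and $\vec f\in L^p(W)$. Then
\[
[W]_r^{-b}\|\vec f\|_{L^p(W)}\lesssim
\|\mathcal S_{W,j}\vec f\|_{L^p}+\|E_j\vec f\|_{L^p(W)}
\lesssim[W]_r^a\|\vec f\|_{L^p(W)}.
\]
\end{theorem}

\begin{proof}
Fix a dyadic cube $Q$ with $\ell(Q)=r$, and let $V$ be given by Lemma
\ref{lem-fold} for $Q$. For $I\subset Q$, use the same $A_I$ for $V$ and $W$.
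H\"older's inequality gives
$\|\one_QE_j\vec f\|_{L^p(W)}\le[W]_r^{1/p}\|\one_Q\vec f\|_{L^p(W)}$.
The function $\vec g:=\one_Q(\vec f-E_j\vec f)$ has the Haar coefficients of
$\vec f$ for $I\subset Q$, and all its other coefficients vanish. Hence
\[
\mathcal S_V\vec g=\one_Q\mathcal S_{W,j}\vec f\le\mathcal S_V(\one_Q\vec f).
\]
Applying the first inequality in \eqref{eq-haar} to $\one_Q\vec f$ and the
second to $\vec g$ proves both assertions with all norms taken over $Q$.
It remains to sum $p$-th powers over $Q$.
\end{proof}

\subsection{Calder\'on--Zygmund Operators With Exponential Decay}\label{s3-4}

Let $p=q$, $\delta\in(0,1]$, and $t\ge0$. An $L^2$-bounded linear operator $T$
is a \emph{$(\delta,t)$-Calder\'on--Zygmund operator} if
$Tg(x)=\int K(x,y)g(y)\,dy$ for $g\in C_{\rm c}^\infty$ and
$x\notin\operatorname{supp}g$, where
\[
|K(x,y)|\le\frac{Ce^{-t|x-y|}}{|x-y|^n}\quad\text{and}\quad
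|K(x,y)-K(x,y+h)|+|K(x,y)-K(x+h,y)|\le\frac{C|h|^\delta}{|x-y|^{n+\delta}}
\]
whenever $|x-y|>2|h|$. By approximation in $L^2$, the representation extends,
almost everywhere, to bounded $g$ with compact support. Let
$\sigma:=1+\frac1{p-1}-\frac1p$. By \cite[Corollary 1.16]{cim18},
\begin{equation}\label{eq-cz}
\|T\|_{L^p(V)\to L^p(V)}\lesssim_T[V]_{\mathscr A_p}^\sigma
\qquad\text{for all }V\in\mathscr A_p.
\end{equation}
For $c=3$, the following theorem contains \cite[Theorem 4.19]{hyyz}.

\begin{theorem}\label{thm-cz}
Let $c>2$ and $W\in\Aloc_p(r)$, and let $T$ be a
$(\delta,t)$-Calder\'on--Zygmund operator with
$t\ge\frac c{pr}\ln(2^{np}[W]_r)$. Then
\[
\|T\|_{L^p(W)\to L^p(W)}\lesssim_{T,c}[W]_r^\sigma.
\]
\end{theorem}

\begin{proof}
The dilation to $r=2$ replaces $t$ by $tr/2$, and changes neither $C$ nor the
constant in \eqref{eq-cz}. Now $\Lambda=2^n[W]_2^{1/p}\ge2$, and the hypothesis
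reads $e^{-t}\le\Lambda^{-c/2}$. Let $S\vec f:=W^{1/p}T(W^{-1/p}\vec f)$, with
$\mathscr F$ as in the proof of Theorem \ref{thm-frac}. If $d\le1$, we may
replace $W$ by $V$ in the block, so $b_d\lesssim_T[W]_2^\sigma$ by
\eqref{eq-cz}. If $d\ge2$, then $|K|\le Ce^{-t(d-1)}$ on $Q_\mu\times Q_\nu$
by \eqref{eq-dist}, and Lemma \ref{lem-chain} gives
\[
b_d\le Ce^{-t(d-1)}\Lambda^d\le C\Lambda\,2^{-(\frac c2-1)(d-1)}.
\]
By Lemma \ref{lem-sum}, the norm of $S$ is
$\lesssim_{T,c}[W]_2^\sigma+[W]_2^{1/p}$. Since $\sigma\ge\frac1p$, the proof
is complete.
\end{proof}

\section{Sharp Bounds of Local Maximal Operators in the Full Range}\label{s4}

In this section, we improve the estimate of the last term in \eqref{eq-max3}
and obtain the following result. For $n=m=1$ and $\alpha=0$, it reduces to
\cite[Theorem 5.1]{hyyz}.

\begin{theorem}\label{thm-full}
Assume \eqref{eq-exp}. Then, for any $r\in(0,\infty)$ and $W\in\Aloc_{p,q}(r)$,
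\[
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim[W]_r^\beta,
\]
and the exponent $\beta$ is sharp.
\end{theorem}

The proof relies on a lemma which cuts a triangle into rectangles.

\begin{lemma}\label{lem-bisect}
Let $G$ be a non-negative kernel with $H(G)<\infty$, and let
$i\in\{1,\dots,n\}$. Then, for every integer $N\ge0$,
\[
\big\|G\one_{\{y_i\le x_i+2\}}\big\|_{p\to q}
\le N\sup_{\tau\in\mathbb R}\big\|G\one_{\{x_i\ge\tau,\,y_i\le\tau+2\}}\big\|_{p\to q}
+2^{-\frac Nq}H(G).
\]
\end{lemma}

\begin{proof}
We use induction on $N$; the case $N=0$ follows from \eqref{eq-H}. By
continuity, there is $\tau$ such that the half-spaces $\{x_i<\tau\}$ and
$\{x_i\ge\tau\}$ contribute equally to $H(G)^q$. Let
\[
G_1:=G\one_{\{x_i<\tau,\,y_i\le\tau+2\}}\qquad\text{and}\qquad
G_2:=G\one_{\{x_i\ge\tau,\,y_i>\tau+2\}}.
\]
Then $G_l\le G$ and $H(G_l)\le2^{-1/q}H(G)$ for $l\in\{1,2\}$, and
\[
G\one_{\{y_i\le x_i+2\}}\le G\one_{\{x_i\ge\tau,\,y_i\le\tau+2\}}
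+G_1\one_{\{y_i\le x_i+2\}}+G_2\one_{\{y_i\le x_i+2\}}.
\]
The last two kernels live on disjoint sets of $x$ and on disjoint sets of $y$.
Since $p\le q$, the norm of their sum is at most the larger of their norms.
Applying the case $N-1$ to $G_1$ and $G_2$ yields the case $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-full}]
Let $r=2$ and $|\mu-\nu|_\infty=2$. After reflecting some coordinates, we may
assume that $\nu_i\ge\mu_i$ for all $i$. For $j\in\{0,\dots,n\}$, let
\[
a_j:=\sup_{\tau\in\Rn}\Big\|k_{\mu\nu}\prod_{i\le j}\one_{\{y_i\le x_i+2\}}
\prod_{i>j}\one_{\{x_i\ge\tau_i,\,y_i\le\tau_i+2\}}\Big\|_{p\to q}.
\]
When $j=0$, the kernel is the restriction of $k$ to a product $E\times F$ with
$E\subset Q_\mu$ and $F\subset Q_\nu$, on which $-1<y_i-x_i\le2$ for all $i$.
So $E\cup F$ lies in a cube of edge length $2$, and $a_0\le\Lambda$ by
\eqref{eq-R}.

Take $N:=\lceil q\log_2\Lambda\rceil$. Since $H(k_{\mu\nu})\le\Lambda^2$ by
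Lemma \ref{lem-chain}, Lemma \ref{lem-bisect} in the $j$-th coordinate gives
\[
a_j\le Na_{j-1}+2^{-\frac Nq}\Lambda^2\le Na_{j-1}+\Lambda.
\]
Consequently,
\[
\big\|\widetilde k_{\mu\nu}\big\|_{p\to q}\le a_n\le(N+1)^n\Lambda
\lesssim[W]_2^{\frac1q}\ln^n(e[W]_2)\lesssim[W]_2^\beta,
\]
because $\beta>\frac1q$. The upper bound now follows from \eqref{eq-max3}.

For sharpness we argue as in \cite[Proposition 4.3]{hyyz}. A bound with a
smaller exponent for one $r$ would hold, by dilation, for all $r$ with the
same constant. Since $[W]_r\le[W]_{\mathscr A_{p,q}}$, letting $r\to\infty$
would contradict the sharpness in Theorem \ref{thm-max-global}.
\end{proof}

\end{document}
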